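\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{case}{Case}

\newcommand{\SSigma}{\mathbf{\Sigma}}
\newcommand{\marked}{\mathbb{M}}
\newcommand{\orb}{\mathbb{O}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\RA}[1]{R\langle\!\langle #1\rangle\!\rangle}

\title[Colored flips and SP-mutations]{Species with potential of colored triangulations:\\ a short proof that flips are mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\SSigma$ be a surface with marked points and orbifold points of order 2 that has either no punctures, or no boundary and a single puncture. For every choice of weights on the orbifold points, Geuenich and Labardini-Fragoso attached a species with potential (SP) to each colored triangulation of $\SSigma$. By examining 24 local configurations, they proved that colored flips correspond to SP-mutations. We give a short proof of this theorem in its full generality. It rests on the fact that the potential of a triangle, seen from any non-pending side, is a non-degenerate tensor, and that such a tensor is unique up to isomorphism.
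\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{L}, Labardini-Fragoso attached a quiver with potential to each ideal triangulation of a surface with marked points, and showed that flips are lifted by the mutations of Derksen-Weyman-Zelevinsky \cite{DWZ}. When the surface also has orbifold points of order 2, Felikson-Shapiro-Tumarkin \cite{FeShTu} assign to a triangulation one skew-symmetrizable matrix for each way of weighting these points, and quivers have to be replaced by species. Geuenich and Labardini-Fragoso set up a mutation theory of species with potential (SPs) in \cite{GL1} and applied it to one choice of weights. In \cite{GL2} they treated all choices of weights, for surfaces that are unpunctured or once-punctured closed. Their main result, \cite[Theorem 7.1]{GL2}, says that flipping a colored triangulation mutates its SP. The proof lists 47 local configurations, brings them down to 24, and exhibits a right-equivalence for each of the 24.

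Here we prove the same theorem without such a list. The key is Lemma \ref{lem:triangle}: the potential of a triangle pairs the paths through any non-pending side perfectly with the arrows opposite to that side. The cubic term created by a mutation is a perfect pairing too, and two perfect pairings with a common factor are isomorphic. This settles all flips of non-pending arcs at once, whatever the weights of the neighboring arcs. For a pending arc we conclude by Schur's lemma or, if its triangle has parallel arrows, by a computation with two terms.

Several ingredients come from earlier work. The closest proof is that of \cite[Section 14]{GL2}, and the substitution in Lemma \ref{lem:cancel} is a basis-free form of the substitutions made there and in \cite{L}. Expressing premutations and trivial potentials through canonical elements of dual bimodules is the point of view of Nguefack \cite{N}; see Fei \cite{Fei} for a recent use of it. Tensor products of the bimodules we use are decomposed in \cite[Section 2]{GL1}, and Bennett-Tennenhaus and Labardini-Fragoso \cite{BTL} study the Jacobian algebras one triangle at a time. Colored triangulations are also treated in Geuenich's thesis \cite{G}, whose text we have not compared with ours. What we add is the characterization of triangle potentials by perfectness, and its use in place of the enumeration. From \cite{GL2} we take only definitions. The one result about SPs that the proof quotes is the Splitting Theorem, which is already needed to define mutation.

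The paper is organized as follows. Sections \ref{sec:colored} and \ref{sec:SP} recall colored triangulations and their SPs. Section \ref{sec:main} recalls SP-mutation and states the theorem. Section \ref{sec:perfect} contains the lemmas on perfect tensors, and Section \ref{sec:proof} deduces the theorem from them.

\section{Triangulations, colorings and flips}\label{sec:colored}

Let $\SSigma=(\Sigma,\marked,\orb)$ consist of a compact connected oriented surface, a finite set of marked points, and a disjoint finite set of interior orbifold points. We assume either that $\partial\Sigma\neq\varnothing$ and $\marked$ is a subset of $\partial\Sigma$ meeting each of its components, or that $\partial\Sigma=\varnothing$ and $|\marked|=1$. As in \cite{GL2}, we leave out the closed spheres with $|\orb|<4$, the monogon with $|\orb|=1$, and the discs with $|\marked|\leq 3$ and $\orb=\varnothing$. We fix a function $\omega:\orb\to\{1,4\}$.

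Triangulations are the ideal triangulations of \cite[Section 4]{FeShTu}. An arc $i$ is \emph{pending} if it ends at some $o\in\orb$, and its \emph{weight} is then $d_i=\omega(o)$. All other arcs have weight $d_i=2$.

Picture each pending arc as a thin loop around it. Every triangle then has three sides, which are arcs or boundary segments, and we list them in the cyclic order given by the orientation. A triangle is \emph{interior} if all its sides are arcs. The three sides are distinct, because a self-folded triangle needs a puncture and a second marked point. At most two of them are pending, because the sphere with $|\orb|=3$ is excluded.

When an arc $k$ is flipped, we call the new arc $k$ as well. A non-pending arc is a side of two triangles, a pending arc is a side of one, and the flip changes only these triangles:
\begin{align}
(k,p_1,q_1),\ (k,p_2,q_2)\ &\rightsquigarrow\ (k,q_1,p_2),\ (k,q_2,p_1)&&\text{if $k$ is not pending,}\label{eq:flip1}\\
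(k,p,q)\ &\rightsquigarrow\ (k,q,p)&&\text{if $k$ is pending.}\label{eq:flip2}
\end{align}
In \eqref{eq:flip1} it may happen that $p_1=p_2$ or $q_1=q_2$.

\begin{defi}
The quiver $Q(\tau)$ of a triangulation $\tau$ has the arcs of $\tau$ as vertices. Whenever an arc $i$ follows an arc $j$ in a triangle, that triangle contributes one arrow $j\to i$, except that it contributes two \emph{twin arrows} $\delta_0,\delta_1:j\to i$ if $i$ and $j$ are pending arcs of equal weight.
\end{defi}

Since the sides of each triangle in \eqref{eq:flip1} and \eqref{eq:flip2} are distinct, $Q(\tau)$ has no 2-cycles. The flip of $k$ replaces each arrow $a$ incident to $k$ by a reversed arrow $a^*$.

\begin{defi}
A \emph{colored triangulation} $(\tau,\xi)$ is a triangulation $\tau$ with a color $\xi(a)\in\mathbb{F}_2$ for each arrow $a$ of $Q(\tau)$ that has no endpoint of weight 1. Twin arrows must have the same color, and the \emph{cocycle condition} $\xi(\alpha)+\xi(\beta)+\xi(\gamma)=0$ must hold for each 3-cycle $\alpha\beta\gamma$ of colored arrows contributed by a single triangle.
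\end{defi}

\begin{defi}\label{def:flip}
Let $\sigma$ be the flip of $\tau$ at $k$. A colored triangulation $(\sigma,\zeta)$ is the \emph{colored flip} of $(\tau,\xi)$ at $k$ if the following hold whenever the arrows involved are colored:
\begin{itemize}
\item[(F1)] $\zeta(a)=\xi(a)$ if $a$ comes from a triangle that does not have $k$ as a side;
\item[(F2)] $\zeta(a^*)=\xi(a)$ if $a$ is incident to $k$;
\item[(F3)] $\zeta(c')=\xi(c)+1$ if $d_k=1$, where $c:p\to q$ and $c':q\to p$ are the arrows opposite to $k$ in the two triangles of \eqref{eq:flip2}.
\end{itemize}
\end{defi}

\begin{remark}
Any colored arrow of $Q(\sigma)$ not covered by these rules is opposite to $k$ in a triangle all of whose arrows are colored, so the cocycle condition determines its color. Thus exactly one $\zeta$ satisfies (F1)--(F3).

This is the flip of \cite[Definition 5.8]{GL2}. There, $\xi$ is extended to a cochain $\widehat\xi$ on a quiver with an extra arrow $\varepsilon_\ell$ for each arc $\ell$ of weight 1, and the flip is defined by $\widehat\zeta=\widehat\xi\circ\varphi_{\tau,\sigma}$ for an explicit map $\varphi_{\tau,\sigma}$. By its definition, this map fixes the arrows in (F1), sends $a^*$ to $a$ in (F2), and sends $c'$ to $\varepsilon_k$ in (F3), where $\widehat\xi(\varepsilon_k)=\xi(c)+1$. So a colored flip in that sense satisfies (F1)--(F3).
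\end{remark}

\section{The SP associated to a colored triangulation}\label{sec:SP}

We recall the construction of \cite[Section 6]{GL2}.

\subsection{The species}
Let $d\in\{2,4\}$ be a common multiple of the weights, $F$ a field with a primitive $d^{\text{th}}$ root of unity, and $E/F$ a cyclic extension of degree $d$. Fix $v\in E$ such that $1,v,\dots,v^{d-1}$ is a basis of eigenvectors for $\Gal(E/F)$. Put $u=v^{d/2}$ and $L=F(u)$, and let $\theta$ generate $\Gal(L/F)$. To an arc $i$ attach the subfield $F_i=F(v^{d/d_i})$, of degree $d_i$, and let $R=\prod_iF_i$. The fields $F_i$ are totally ordered by inclusion.

For $g\in\Gal(F_i\cap F_j/F)$, let $F_i^g\otimes_{F_i\cap F_j}F_j$ be the $F_i$-$F_j$-bimodule generated by one element $m$ subject to $mx=g(x)m$ for $x\in F_i\cap F_j$. It is simple, of dimension $\max(d_i,d_j)$ over $F$, and we call $g$ its \emph{twist}. Given a quiver and a twist $g_a$ for each arrow $a:j\to i$, we denote the corresponding bimodule by $A_a$ and its generator by $a$. The $R$-bimodule $A=\bigoplus_aA_a$ is a \emph{species}.

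\begin{defi}\label{def:species}
The species $A(\tau,\xi)$ is given by $Q(\tau)$ and the following twists. An uncolored arrow has the identity of $F$ as its twist. For twin arrows between arcs of weight 4, the twists $g_{\delta_0}$ and $g_{\delta_1}$ are the two extensions of $\theta^{\xi(\delta_0)}$ to $E$. Every other arrow has $g_a=\theta^{\xi(a)}$.
\end{defi}

\subsection{The potential}
We write $MN$ for $M\otimes_RN$, and compose paths from right to left. A \emph{potential} on $A$ is a possibly infinite sum of cyclic paths in the complete tensor algebra $\RA{A}$. Potentials are taken up to \emph{cyclic equivalence} $\sim$, that is, modulo the closed span of the commutators.

\begin{defi}
The potential $S(\tau,\xi)$ is the sum of the terms $S^\triangle$ over the triangles $\triangle$ of $\tau$. If $\triangle$ is not interior, then $S^\triangle=0$. Otherwise, in terms of the arrows contributed by $\triangle$,
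\begin{equation}\label{eq:potential}
S^\triangle=\begin{cases}
\alpha\beta\gamma&\text{if $\triangle$ has no twin arrows,}\\
\delta_0\beta\gamma+\delta_1\beta z\gamma&\text{if $\triangle$ has twin arrows $\delta_0,\delta_1$.}
\end{cases}
\end{equation}
Here $z=u$ if the twins join arcs of weight 1, and $z=1$ if they join arcs of weight 4.
\end{defi}

\section{Colored flips are SP-mutations}\label{sec:main}

We recall SP-mutation from \cite[Section 3]{GL1}. A \emph{right-equivalence} $(A,S)\to(A',S')$ is a continuous algebra isomorphism $\varphi:\RA{A}\to\RA{A'}$ that is the identity on $R$ and satisfies $\varphi(S)\sim S'$. An SP is \emph{reduced} if its potential has no quadratic part. It is \emph{trivial} if its potential is quadratic and the cyclic derivatives of the potential generate the species. The Splitting Theorem \cite[Theorem 3.16]{GL1} states that every SP is right-equivalent to the direct sum of a reduced SP and a trivial SP, both unique up to right-equivalence.

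Let $(A,S)$ be an SP without 2-cycles and $k$ a vertex. Write $A=B\oplus I\oplus O$, where $I$ is generated by the arrows into $k$, $O$ by the arrows out of $k$, and $B$ by the other arrows. The \emph{premutation} of $(A,S)$ at $k$ is
\[
\widetilde A=B\oplus I^*\oplus O^*\oplus[OI],\qquad \widetilde S=[S]+\Delta .
\]
Here $I^*$ and $O^*$ are generated by the reversed arrows, with $g_{a^*}=g_a^{-1}$. The bimodule $[OI]$ is a copy of $OI$ placed in degree one; the composite arrows of \cite{GL1} are generators of its simple summands. The potential $[S]$ is obtained from $S$ by bracketing each passage through $k$. Finally, $\Delta$ is the sum, over all arrows $a:j\to k$ and $b:k\to i$, of
\begin{equation}\label{eq:Delta}
\Delta_{ba}=\kappa\sum_{x\in\mathcal B}[bxa]\,a^*x^{-1}b^*,
\end{equation}
where $\mathcal B=\{1,y,\dots,y^{n-1}\}$, with $y=v^{d/d_k}$, is a basis of $F_k$ over $F_k\cap F_iF_j$. The normalizing factor $\kappa\in F^\times$ depends only on the weights of $i,j,k$, and its value will play no role. The \emph{mutation} $\mu_k(A,S)$ is the reduced summand of $(\widetilde A,\widetilde S)$.

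\begin{thm}[{\cite[Theorem 7.1]{GL2}}]\label{thm:main}
Let $\SSigma$ be an unpunctured or once-punctured closed surface as in Section \ref{sec:colored}, with arbitrary weights $\omega:\orb\to\{1,4\}$. If $(\sigma,\zeta)$ is the colored flip of a colored triangulation $(\tau,\xi)$ at an arc $k$, then $\mu_k(A(\tau,\xi),S(\tau,\xi))$ is right-equivalent to $(A(\sigma,\zeta),S(\sigma,\zeta))$.
\end{thm}

The proof is given in Section \ref{sec:proof}.

\section{Perfect tensors}\label{sec:perfect}

All our bimodules are finite-dimensional modules over $\Lambda=R\otimes_FR$. This ring is a product of fields, since by Galois theory
\[
F_i\otimes_FF_j\cong\prod_{g\in\Gal(F_i\cap F_j/F)}F_i^g\otimes_{F_i\cap F_j}F_j .
\]
A bimodule is therefore a family of vector spaces, one for each triple $(i,g,j)$. By a \emph{basis} of a bimodule we mean a union of bases of these spaces. The arrows of a species form a basis, and any other basis can serve as its set of arrows.

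Let $M^*$ be the bimodule $M$ with its left and right actions interchanged. Then $A_a^*=A_{a^*}$, and reversing products identifies $(MN)^*$ with $N^*M^*$. Put
\[
M\circ N=M\otimes_\Lambda N^*.
\]
This is the quotient of $M\otimes_FN$ by the relations $mr\otimes n=m\otimes rn$ and $rm\otimes n=m\otimes nr$ for $r\in R$. If $M$ and $N$ lie in a complete tensor algebra, multiplication turns an element of $M\circ N$ into a potential, well defined up to $\sim$, for which we use the same symbol. Rotation of the factors identifies $X\circ YZ$, $Y\circ ZX$ and $Z\circ XY$, and it does not change the potential up to $\sim$.

\begin{defi}
An element $w\in M\circ N$ is \emph{perfect} if, over each factor of $\Lambda$, its matrix is square and invertible. Equivalently, $w=\sum_sm_s\otimes n_s$ for bases $(m_s)$ of $M$ and $(n_s)$ of $N$ such that $\Lambda n_s\cong(\Lambda m_s)^*$ for all $s$.
\end{defi}

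\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item Let $w\in M\circ N$ be perfect. For every $w'\in M'\circ N$ there is a unique bimodule map $f:M\to M'$ with $(f\otimes1)(w)=w'$. If $w'$ is perfect, then $f$ is an isomorphism.
\item Direct sums of perfect elements are perfect. If $N\cong M^*$, and the elements $m$ and $n$ generate $M$ and $N$, then $m\otimes n$ is perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
We may work over one factor of $\Lambda$, that is, over a field. For (1), write $w=\sum m_s\otimes n_s$ as above. Then $w'=\sum m'_s\otimes n_s$ for unique $m'_s$, and we must set $f(m_s)=m_s'$. If $w'$ is perfect, the $m'_s$ form a basis. For (2), a block diagonal matrix with invertible blocks is invertible, and a vector space with one generator has dimension at most one.
\end{proof}

\begin{lemma}\label{lem:paths}
Let $a:j\to k$ and $b:k\to i$ be arrows of a species, and let $\mathcal B$ be any basis of $F_k$ over $F_k\cap F_iF_j$. Then $A_bA_a=\bigoplus_{x\in\mathcal B}\Lambda\,bxa$. Each $\Lambda\,bxa$ is the direct sum of one simple bimodule for each twist in $\Gal(F_i\cap F_j/F)$ that agrees with $g_bg_a$ on $K=F_i\cap F_j\cap F_k$.
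\end{lemma}

\begin{proof}
Since $F_iF_j$ equals $F_i$ or $F_j$, scalars in $F_k\cap F_iF_j$ can be moved from the middle of a path to one of its ends. So the elements $bxa$ generate $A_bA_a$. Each $\Lambda\,bxa$ is a quotient of $P=F_i^{g_bg_a}\otimes_KF_j$, and $P$ is the direct sum described in the statement. The resulting surjection $P^{|\mathcal B|}\to A_bA_a$ is bijective, because both sides have dimension $d_id_jd_k/\bigl(\min(d_i,d_k)\min(d_j,d_k)\bigr)$ over $F$.
\end{proof}

\begin{coro}\label{cor:Delta}
The element $\Delta_{ba}$ is perfect in $[A_bA_a]\circ A_{a^*}A_{b^*}$.
\end{coro}

\begin{proof}
The inverses of the elements of the basis $\mathcal B$ in \eqref{eq:Delta} form the basis $y^{1-n}\mathcal B$. Apply Lemma \ref{lem:paths} to both bases, and then use Lemma \ref{lem:linear}(2).
\end{proof}

The next lemma gives a single description of the potentials of all triangles.

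\begin{lemma}\label{lem:triangle}
Let $\triangle=(i,p,q)$ be a triangle of a colored triangulation, with $i$ a non-pending arc. Let $X$, $Y$ and $Z$ be generated by the arrows $p\to q$, $i\to p$ and $q\to i$ of $\triangle$, respectively. Then $S^\triangle$ is perfect in $X\circ YZ$.
\end{lemma}

\begin{proof}
If $\triangle$ is not interior, then $X=YZ=0$. Otherwise $Y=A_b$ and $Z=A_a$ for single arrows $b$ and $a$, and Lemma \ref{lem:paths} applies with middle field $F_i=L$.

If $d_p=d_q=1$, then $\{\delta_0,\delta_1\}$ and $\{ba,bua\}$ are $F$-bases of $X$ and $YZ$, and \eqref{eq:potential} pairs one with the other.

For all other weights $L\subseteq F_pF_q$, so $ba$ generates $YZ$. Moreover $S^\triangle=c\otimes ba$, where $c$ is the sum of the arrows of $X$. By Definition \ref{def:species} and the cocycle condition, the inverses of the twists of these arrows are, once each, the elements of $\Gal(F_p\cap F_q/F)$ that agree with $g_bg_a$ on $F_p\cap F_q\cap L$. Hence $c$ generates $X$, and $X^*\cong YZ$. Now use Lemma \ref{lem:linear}(2).
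\end{proof}

Our last lemma removes the 2-cycles from a premutation. We keep the notation of Section \ref{sec:main}. A decomposition $OI=U\oplus V$ splits $\Delta\in[OI]\circ I^*O^*$ as $\Delta_U+\Delta_V$, with $\Delta_U\in[U]\circ I^*O^*$ and $\Delta_V\in[V]\circ I^*O^*$.

\begin{lemma}\label{lem:cancel}
Suppose that $A=A_0\oplus C\oplus I\oplus O$, $OI=U\oplus V$ and $S=S_0+W$, where $S_0$ is a potential on $A_0$ with no quadratic part and $W$ is a perfect element of $C\circ U$. Then $\mu_k(A,S)$ is right-equivalent to
\[
\bigl(A_0\oplus I^*\oplus O^*\oplus[V],\ S_0+\Delta_V\bigr).
\]
\end{lemma}

\begin{proof}
We have $\widetilde S\sim S_0+[W]+\Delta_U+\Delta_V$, and only $[W]$ involves $C$. Lemma \ref{lem:linear}(1) gives a bimodule map $f:C\to I^*O^*$ with $(f\otimes1)([W])\sim\Delta_U$. The substitution $c\mapsto c-f(c)$ for $c\in C$, with the other summands of $\widetilde A$ fixed, defines an automorphism of $\RA{\widetilde A}$, whose inverse is $c\mapsto c+f(c)$. Up to $\sim$, it sends $\widetilde S$ to $(S_0+\Delta_V)+[W]$.

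So the premutation is right-equivalent to the direct sum of the displayed SP, which is reduced, and $(C\oplus[U],[W])$. Write $[W]=\sum c_s[w_s]$ for bases of $C$ and $U$ with mutually inverse twists, and take these bases as arrows. The cyclic derivatives of $[W]$ are then the $[w_s]$ and the $c_s$, so the second summand is trivial. The Splitting Theorem finishes the proof.
\end{proof}

\begin{ex}
Let $\SSigma$ be the once-punctured sphere with four orbifold points, all of weight 1. A triangulation has two triangles, which share the only non-pending arc $k$. Let $a_s$ and $b_s$ be the arrows into and out of $k$ in the $s^{\text{th}}$ triangle. The potential pairs the twin arrows of that triangle with $b_sa_s$ and $b_sua_s$. Lemma \ref{lem:cancel} applies with $U$ spanned by these four paths, and it leaves the potential
\[
\kappa\sum_{s\neq t}\bigl([b_ta_s]\,a_s^*b_t^*+u^{-2}[b_tua_s]\,a_s^*ub_t^*\bigr).
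\]
As $u^2\in F$, rescaling the composite arrows gives \eqref{eq:potential} for the two new triangles. This surface falls under Theorem \ref{thm:main}, although the configurations listed in \cite[Section 14]{GL2} have at most three orbifold points.
\end{ex}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $A_0$ and $S_0$ be the parts of $A(\tau,\xi)$ and $S(\tau,\xi)$ contributed by the triangles that do not have $k$ as a side. By (F1), these triangles make the same contribution for $(\sigma,\zeta)$. By (F2), the arrows of $A(\sigma,\zeta)$ at $k$ can be identified with the arrows of $I^*\oplus O^*$, twists included. For twin arrows between arcs of weight 4 this uses that the set of extensions of $\theta^{\xi(\delta_0)}$ to $E$ is closed under inversion. Thus
\begin{align*}
A(\tau,\xi)&=A_0\oplus C\oplus I\oplus O, & S(\tau,\xi)&=S_0+W,\\
A(\sigma,\zeta)&=A_0\oplus C'\oplus I^*\oplus O^*, & S(\sigma,\zeta)&=S_0+W',
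\end{align*}
where $C$ and $C'$ are generated by the arrows opposite to $k$ in the triangles with side $k$, and $W$ and $W'$ are the potentials of those triangles.

By Lemma \ref{lem:cancel}, it is enough to find a decomposition $OI=U\oplus V$ such that $W$ is perfect in $C\circ U$, and a bimodule isomorphism $[V]\oplus I^*\oplus O^*\to C'\oplus I^*\oplus O^*$ that carries $\Delta_V$ to $W'$.

\begin{case}
\emph{The arc $k$ is not pending.} Split $I=I_1\oplus I_2$ and $O=O_1\oplus O_2$ according to the two triangles of $\tau$ in \eqref{eq:flip1}. A summand is zero if the corresponding side is a boundary segment. Put
\[
U=O_1I_1\oplus O_2I_2,\qquad V=O_2I_1\oplus O_1I_2 .
\]
By Lemma \ref{lem:triangle} for $(\tau,\xi)$, the element $W$ is perfect in $C\circ U$. In the two new triangles, the paths through $k$ form the bimodule $N=I_1^*O_2^*\oplus I_2^*O_1^*$. By Lemma \ref{lem:triangle} for $(\sigma,\zeta)$, the element $W'$ is perfect in $C'\circ N$. By Corollary \ref{cor:Delta}, the element $\Delta_V$ is perfect in $[V]\circ N$. Lemma \ref{lem:linear}(1) now gives an isomorphism $[V]\to C'$ carrying $\Delta_V$ to $W'$.
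\end{case}

From now on $k$ is pending, with triangle $(k,p,q)$. If this triangle is not interior, then $C=C'=OI=0$ and there is nothing to do. Otherwise one of $p$ and $q$ is a non-pending arc. Reversing the orientation of $\Sigma$ replaces all our algebras by their opposites, and it preserves the form of (F1)--(F3), \eqref{eq:potential} and \eqref{eq:Delta}. We may therefore assume that $q$ is not pending. Then $I$, $C$ and $C'$ are generated by single arrows $a:q\to k$, $c:p\to q$ and $c':q\to p$.

\begin{case}
\emph{The arc $k$ is pending and $O$ has a single arrow $b$.} Here $d_p\neq d_k$, and Lemma \ref{lem:paths} shows that $OI$ is a sum of two simple bimodules. If $d_k=1$, their twists are $1$ and $\theta$, which by (F3) are $g_c^{-1}$ and $g_{c'}$ in some order. If $d_k=4$, both twists are $g_bg_a$, which equals $g_c^{-1}$ and $g_{c'}$ by the cocycle conditions (trivially so if $d_p=1$). Either way,
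\[
OI\cong C^*\oplus C'.
\]
Write $W=c\otimes w$ with $w$ in the isotypic component of $C^*$ in $OI$; the other components contribute zero to $C\circ OI$. Lemma \ref{lem:triangle}, applied at $q$, shows that $W\neq0$. Hence $U=\Lambda w$ is isomorphic to $C^*$, and $W$ is perfect in $C\circ U$. Choose a complement $V$ of $U$. It is isomorphic to $C'$, and we identify $[V]$ with $C'$.

Both $\Delta_V$ and $W'$ now lie in $C'\circ I^*O^*=O^*\circ C'I^*$. By Lemma \ref{lem:triangle} for $(\sigma,\zeta)$, applied at $q$, the element $W'$ is perfect in $O^*\circ C'I^*$. So $\Delta_V=(f\otimes1)(W')$ for an endomorphism $f$ of $O^*$. Since $\Delta$ is perfect and $V\neq0$, we have $\Delta_V\neq0$, and so $f\neq0$. As $O^*$ is simple, $f$ is invertible, and $f^{-1}$ carries $\Delta_V$ to $W'$.
\end{case}

\begin{case}
\emph{The arc $k$ is pending and $O$ has twin arrows $\delta_0,\delta_1$.} By Lemma \ref{lem:paths}, $OI=\Lambda\delta_0a\oplus\Lambda\delta_1a$ with simple summands. Both have twist $g_c^{-1}=g_{c'}$, trivially if $d_k=1$ and by the cocycle conditions if $d_k=4$. Formulas \eqref{eq:potential} and \eqref{eq:Delta} read
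\[
W=c\otimes(\delta_0a+\delta_1az),\qquad \Delta=\kappa\bigl([\delta_0a]\,a^*\delta_0^*+[\delta_1a]\,a^*\delta_1^*\bigr).
\]
Take $U=\Lambda(\delta_0a+\delta_1az)$ and $V=\Lambda\delta_1a$, so that $W$ is perfect in $C\circ U$. Identify $[V]$ with $C'$ by $[\delta_1a]=c'$. The projection onto $V$ along $U$ sends $\delta_0a$ to $-\delta_1az$. Therefore
\[
\Delta_V\sim\kappa\,\delta_1^*c'a^*-\kappa\,\delta_0^*c'za^*,\qquad\text{whereas}\qquad W'=\delta_1^*c'a^*+\delta_0^*c'za^* .
\]
In writing $W'$ we have taken $\delta_1^*$ as the first twin of the new triangle. We are free to do so if $d_k=1$, because both twists are trivial, and the order is immaterial if $d_k=4$, because $z=1$. The rescaling $\delta_1^*\mapsto\kappa^{-1}\delta_1^*$, $\delta_0^*\mapsto-\kappa^{-1}\delta_0^*$ carries $\Delta_V$ to $W'$.
\end{case}

This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
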